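# Completeness of Binary Darboux Transformations for Integrable Reductions of Vacuum Einstein Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The binary Darboux transformation of Dimakis and Müller-Hoissen produces exact solutions of the non-autonomous chiral model. We prove a converse. In the elliptic case, for any matrix size and on any domain of the half-plane, the limits of the transforms of a flat seed are exactly the solutions whose linear system has trivial monodromy. The transforms are dense if and only if the domain is simply connected. No regularity on the axis is assumed. Data of size $n$ give an error that is exponentially small in $n$, with all derivatives, and in general no faster order is possible. Over a simply connected domain, every stationary vacuum metric in Weyl form is thus a limit of soliton metrics on Minkowski space, in any dimension. In four dimensions it is a limit of multi-Kerr-NUT metrics. In the wave case, every smooth vacuum metric on a characteristic rectangle is a limit of solitons that are regular on the whole half-plane.

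## 1 Introduction

A bidifferential calculus encodes an integrable equation in two anticommuting derivations of a graded algebra. In this setting, Dimakis and Müller-Hoissen [10] found a binary Darboux transformation whose "spectral parameters" are matrices subject to nonlinear equations. They applied it to the non-autonomous chiral model

$$(\rho\, g_z g^{-1})_z+\epsilon\,(\rho\, g_\rho g^{-1})_\rho=0,\qquad \epsilon=\pm1. \tag{1.1}$$

Here $g$ is an invertible $m\times m$ matrix and $x=(\rho,z)$ lies in the half-plane $\mathbb H=\{\rho>0\}$. Real symmetric solutions describe vacuum space-times of dimension $m+2$ with $m$ commuting Killing vector fields. The outcome is a matrix form of the Belinski–Zakharov method [7, 8], from which a list of important metrics was recovered. Later work has widened the transformation [9, 11, 22] and developed a closely related one [24]. These results show that certain formulas produce solutions. We determine which solutions the formulas can reach.

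The question goes back to Geroch [13], and two kinds of answers are known. The first allows transformations that depend on arbitrary functions. For $m=2$, Hauser and Ernst proved transitivity of the Geroch group near a regular point of the axis [15], and of an enlarged group in the wave case [16]. Alekseev parametrized all local analytic solutions by monodromy data [2] and showed that solitons act on these data by linear-fractional maps [1] (also see [3]). In these approaches a general solution requires solving an integral equation.

The second kind keeps the number of solitons finite, but imposes conditions on the axis. It covers rational axis data [20], four-dimensional black holes [26] (see [19] for the axis data in five dimensions) and, recently, toric gravitational instantons [4]. For the KdV equation, limits of solitons have long been studied [21]. We know of no earlier description of such limits for (1.1).

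In Section 2 we recall the theorem of [10] and collect two algebraic facts about its Darboux matrix.

Section 3 contains the main results. For $\epsilon=1$, Theorem 3.1 characterizes the limits of Darboux transforms on an arbitrary domain, for every $m$ and without any condition on the axis. It also gives an exponential rate, and it shows that real poles in an arbitrarily short interval suffice for density. Theorem 3.2 treats $\epsilon=-1$. The proofs rest on a stability estimate that is uniform in the number of solitons, and on a finite factorization that reduces the matrix approximation problem to scalar ones.

In Section 4 we pass to the vacuum Einstein equations. We also show that the restrictions on the domain cannot be dropped and that the exponential order is optimal. Section 5 lists what remains open.

## 2 Darboux matrices in bidifferential calculus

A *bidifferential calculus* is a unital graded associative algebra with graded derivations $\mathrm d,\bar{\mathrm d}$ of degree one that satisfy $\mathrm d^2=\bar{\mathrm d}^2=\mathrm d\bar{\mathrm d}+\bar{\mathrm d}\mathrm d=0$. The matrices below have entries of degree zero. Square matrices $P,Q$ are *independent* if $QY=YP$ forces $Y=0$.

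**Theorem 2.1** ([10, Theorem 2.1]). *Let $m\times m$ matrices $\phi_0,g_0$ satisfy $(\bar{\mathrm d}g_0)g_0^{-1}=\mathrm d\phi_0$. Let $P,Q,X$ be invertible $n\times n$ matrices, with $P,Q$ independent, and suppose that*

$$\bar{\mathrm d}P=(\mathrm dP)P,\qquad \bar{\mathrm d}Q=Q\,\mathrm dQ,\qquad \bar{\mathrm d}U=(\mathrm dU)P+(\mathrm d\phi_0)U,\qquad \bar{\mathrm d}V=Q\,\mathrm dV-V\mathrm d\phi_0,$$

$$XP-QX=VU. \tag{2.1}$$

*Then $\phi=\phi_0+UX^{-1}V$ and $g=(I+U(QX)^{-1}V)g_0$ satisfy $(\bar{\mathrm d}g)g^{-1}=\mathrm d\phi$.*

The action on wave functions is also known (cf. [11, Section 3.4]). We include the short computation.

**Proposition 2.1.** *In addition, let $\bar{\mathrm d}\Lambda=(\mathrm d\Lambda)\Lambda$, $\bar{\mathrm d}\psi=(\mathrm d\psi)\Lambda+(\mathrm d\phi_0)\psi$ and $Y\Lambda-QY=V\psi$, with $\Lambda,Q$ independent. Then $\psi'=\psi-UX^{-1}Y$ satisfies $\bar{\mathrm d}\psi'=(\mathrm d\psi')\Lambda+(\mathrm d\phi)\psi'$.*

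*Proof.* Put $E=\bar{\mathrm d}Y-(\mathrm dY)\Lambda+(\mathrm dQ)Y+(\mathrm dV)\psi$. Applying $\bar{\mathrm d}$ and $\mathrm d$ to the equation for $Y$ gives $E\Lambda=QE$, so $E=0$. The same holds with $(X,P,U)$ in place of $(Y,\Lambda,\psi)$. For $y=X^{-1}Y$ we then find

$$Py-y\Lambda=-X^{-1}V\psi',\qquad \bar{\mathrm d}y-(\mathrm dy)\Lambda=-\mathrm d(X^{-1}V)\,\psi'.$$

Hence

$$\bar{\mathrm d}\psi'-(\mathrm d\psi')\Lambda=(\mathrm d\phi_0)\psi'-(\mathrm dU)(Py-y\Lambda)-U\big(\bar{\mathrm d}y-(\mathrm dy)\Lambda\big)=(\mathrm d\phi)\psi'.\qquad\square$$

If the entries are functions and $\Lambda=p$ is a scalar, then $\psi'=R(p)\psi$ with the *Darboux matrix*

$$R(p)=I+UX^{-1}(Q-p)^{-1}V,\qquad R(p)^{-1}=I-U(P-p)^{-1}X^{-1}V. \tag{2.2}$$

Moreover, $g=R(0)g_0$. The next lemma, of a type familiar from realization theory [6], will let us prove that $X$ is invertible without estimating its determinant. We write $U_j$ for the columns of $U$ and $V_i$ for the rows of $V$.

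**Lemma 2.1.** *Let complex matrices satisfy (2.1), where $P=\operatorname{diag}(p_j)$ and $Q=\operatorname{diag}(q_i)$ have $2n$ distinct entries and all $U_j\ne0$. Suppose that, for some columns $c_i$, the matrix $R(p)=I+\sum_i c_iV_i/(q_i-p)$ satisfies $R(p_j)U_j=0$ for all $j$. Then $X$ is invertible and $R$ is given by (2.2).*

*Proof.* Since $X_{ij}=V_iU_j/(p_j-q_i)$, the assumption reads $U=(c_1,\dots,c_n)X$. If $Xy=0$, then $Uy=0$, and (2.1) gives $XPy=0$. A non-zero kernel of $X$ would thus contain an eigenvector $e_j$ of $P$, and then $U_j=0$. So $X$ is invertible and $(c_1,\dots,c_n)=UX^{-1}$. $\square$

## 3 Limits of Darboux transforms for the non-autonomous chiral model

From now on, $d$ is the ordinary exterior derivative, $\mathcal D\subset\mathbb H$ is a connected open set, and a *solution* is a smooth solution of (1.1).

### 3.1 The linear system and its monodromy

Put

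$$W(x,p)=z-\frac\rho2\Big(p-\frac\epsilon p\Big),\qquad \sigma p=-\frac\epsilon p,$$

so that $W(x,\sigma p)=W(x,p)$. A *root over* $a\in\mathbb C$ is a local function $p(x)$ with $W(x,p(x))=a$ and $p^2\neq-\epsilon$. With $J=(dg)g^{-1}$, the *linear system* of $g$ along a root is

$$d\psi=\omega\,\psi,\qquad \omega(x,p)=\frac{(J_\rho-pJ_z)\,d\rho+(J_z+\epsilon pJ_\rho)\,dz}{1+\epsilon p^2}. \tag{3.1}$$

Objects belonging to the seed $g_0$ carry a subscript $0$.

In [10, Section 3], Theorem 2.1 is specialized to (1.1) as follows. The matrix functions $P,Q$ commute with their own derivatives, have disjoint spectra, and satisfy $W(x,P)=A$ and $W(x,Q)=A'$ with constant matrices $A,A'$. The linear equations become

$$\begin{aligned}dU&=\big[(J_{0\rho}U-J_{0z}UP)\,d\rho+(J_{0z}U+\epsilon J_{0\rho}UP)\,dz\big](I+\epsilon P^2)^{-1},\\ dV&=-(I+\epsilon Q^2)^{-1}\big[(VJ_{0\rho}-QVJ_{0z})\,d\rho+(VJ_{0z}+\epsilon QVJ_{0\rho})\,dz\big].\end{aligned}$$

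Where the solution $X$ of (2.1) is invertible, $R(x,0)g_0$ solves (1.1). We call it a *Darboux transform of size $n$*. It is *regular on* a set $K$ if its data are defined, and $X$ is invertible, near $K$. By Proposition 2.1 it has the following property.

**(R)** *Along every root over $a\notin\operatorname{spec}A\cup\operatorname{spec}A'$, the matrix $R(x,p(x))$ is invertible and maps the linear system of the seed to that of the transform.*

Let $g_0$ be real and symmetric. A *soliton transform* is a Darboux transform of the following special kind:

- $Q=\operatorname{diag}(q_i)$ and $P=\operatorname{diag}(\sigma q_i)$, with roots $q_i$ over distinct numbers $a_i$;
- all $V_i\neq0$, and $U=(Vg_0)^\intercal$;
- the set of pairs $(q_i,\mathbb CV_i)$ is invariant under complex conjugation.

Here $dV_i=-V_i\,\omega_0(x,q_i)$, and $dU_j=\omega_0(x,\sigma q_j)U_j$ follows. A soliton transform is symmetric [10, Lemma 3.2 and Proposition 3.2]. It is also real, because it is unchanged by permuting the data or rescaling the rows $V_i$.

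Let $\kappa=\mathrm i$ if $\epsilon=1$ and $\kappa=-1$ if $\epsilon=-1$. In terms of

$$u=z+\kappa\rho,\qquad v=z-\kappa\rho,\qquad t=\frac{p+\kappa}{p-\kappa},$$

we have

$$t^2=\frac{W-u}{W-v},\qquad \omega=\tfrac12(1-t^{-1})J_u\,du+\tfrac12(1-t)J_v\,dv. \tag{3.2}$$

Along a root,

$$d\omega-\omega\wedge\omega=\frac{t^{-1}-t}{4\rho}\big[(\rho J_u)_v+(\rho J_v)_u\big]\,du\wedge dv=0, \tag{3.3}$$

since the vanishing of the bracket is (1.1).

The *leaf* $L_a=\{(x,p):x\in\mathcal D,\ W(x,p)=a\}$ covers $\mathcal D$ twice, except at the *branch points*, where $u=a$ or $v=a$. The singularity of $\omega$ at these points is only apparent. Indeed, $u=W+t^2(v-W)$ shows that $\omega$ differs by a multiple of $dW$ from

$$\hat\omega=\tfrac12(t-1)J_u\big(2(v-W)\,dt+t\,dv\big)+\tfrac12(1-t)J_v\,dv, \tag{3.4}$$

which is smooth at $t=0$. At $t=\infty$ one interchanges $u$ with $v$, and $t$ with $1/t$.

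**Definition 3.1.** Let $\epsilon=1$. A solution on $\mathcal D$ is *monodromy-free* if, for every $a\in\mathbb C$, the holonomy of (3.1) equals $I$ along every loop in $\mathcal D$ that avoids the branch points and along which the chosen root over $a$ returns to its initial value.

For $\epsilon=1$ we identify $\mathbb H$ with the upper half of the $u$-plane.

**Lemma 3.1.** *Let $\epsilon=1$. On a simply connected domain every solution is monodromy-free. On any domain, a monodromy-free solution satisfies*

$$\oint\rho\,(J_\rho\,dz-J_z\,d\rho)=0\quad\text{for every loop}. \tag{3.5}$$

*Proof.* Let $\mathcal D$ be simply connected. It contains at most one branch point. So $L_a$ consists either of two copies of $\mathcal D$, or of a double cover of $\mathcal D$ branched at one point. In both cases its components are simply connected. The connection is smooth and flat on them by (3.3) and (3.4), which proves the first claim.

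For large $a$, the root $p=-2a/\rho+O(1)$ is single-valued along a given loop. Its holonomy is $I-(2a)^{-1}\oint\rho(J_\rho dz-J_zd\rho)+O(a^{-2})$, which proves (3.5). $\square$

In particular, a seed that is defined on all of $\mathbb H$ is monodromy-free on every $\mathcal D$.

### 3.2 The completeness theorems

**Theorem 3.1.** *Let $\epsilon=1$. Let $g_0$ and $g$ be real symmetric solutions on $\mathcal D$ of the same signature, and let $g_0$ be monodromy-free. The following are equivalent.*

1. *$g$ is monodromy-free.*
2. *On every compact $K\subset\mathcal D$, $g$ is a $C^1$ limit of Darboux transforms of $g_0$ that are regular on $K$.*
3. *For every compact $K\subset\mathcal D$ there are $\vartheta<1$ and, for all large $n$, soliton transforms $g_n$ of $g_0$, regular on $K$ and of size at most $n$, such that*
$$\|g_n-g\|_{C^k(K)}\le c_k\,\vartheta^{\,n},\qquad k=0,1,2,\dots, \tag{3.6}$$
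*with constants $c_k$ independent of $n$.*
4. *For every compact $K\subset\mathcal D$ and every non-empty open interval $\mathcal I\subset\mathbb R$, $g$ is a $C^\infty(K)$ limit of soliton transforms of $g_0$ that are regular on $K$ and have all $a_i\in\mathcal I$.*

**Corollary 3.1.** *For such a seed, every real symmetric solution of the same signature has these properties if and only if $\mathcal D$ is simply connected.*

For $\epsilon=-1$, a *characteristic rectangle* is a subset of $\mathbb H$ that is a product of open intervals in the coordinates $u,v$.

**Theorem 3.2.** *Let $\epsilon=-1$, and let $g_0$ be a real analytic, symmetric, positive definite solution on $\mathbb H$. Let $g$ be a real symmetric, positive definite solution on a characteristic rectangle $\mathcal D$. On every compact $K\subset\mathcal D$, $g$ is a $C^\infty$ limit of soliton transforms of $g_0$ that are regular and positive definite on all of $\mathbb H$. If $g$ is real analytic, these can be chosen of size at most $n$ and such that (3.6) holds.*

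The proofs occupy the rest of this section. In Sections 3.3–3.5, $K\subset\mathcal D$ is compact and $g_0,g$ are real symmetric solutions of the same signature. If $\epsilon=1$, both are assumed to be monodromy-free. If $\epsilon=-1$, both are assumed to be real analytic, and $\mathcal D$ is a characteristic rectangle.

### 3.3 Inner and outer wave functions

Choose a connected open set $\mathcal D'$ with $K\subset\mathcal D'\Subset\mathcal D$, and a point $x_0\in\mathcal D'$. We need disjoint, bounded, simply connected domains $O_1,O_2\subset\mathbb C$ with $u(\mathcal D')\Subset O_1$ and $v(\mathcal D')\Subset O_2$.

- If $\epsilon=1$, take a connected, smoothly bounded compact region in $\mathcal D$ whose interior contains the closure of $\mathcal D'$. Let $O_1$ be the inside of its outer boundary curve, and $O_2$ the complex conjugate of $O_1$. Thus $\partial O_1\subset\mathcal D$, although $O_1$ may contain holes of $\mathcal D$.
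- If $\epsilon=-1$, take $\mathcal D'$ to be a rectangle. Let $O_1,O_2$ be convex, conjugation-invariant neighborhoods of its two closed intervals, so thin that $g$ and $g_0$ extend holomorphically and invertibly to $O_1\times O_2$.

Put $O=O_1\cup O_2$ and $\eta=g_0(x_0)$. Since the signatures agree, there is a real matrix $C$ with $C\eta C^\intercal=g(x_0)$ and $\det C>0$. We call a function $y$ of $p$ *real* if $y(\bar p)=\overline{y(p)}$.

The following lemma adapts the twistor correspondence of Ward [28] and of Woodhouse and Mason [30].

**Lemma 3.2.** *On $\{(x,p):x\in\mathcal D',\ W(x,p)\in O\}$ there is a smooth invertible matrix $F(x,p)$, holomorphic and real in $p$, that solves (3.1) along every root and satisfies*

$$F(x,p)\,\eta\,F(x,\sigma p)^\intercal=g(x),\qquad F(x_0,\pm\kappa)=C. \tag{3.7}$$

*Proof.* We first construct $F$ without (3.7).

Let $\epsilon=1$ and $Z=\{(x,p):x\in\mathcal D,\ W(x,p)\in O_1\}$. On $Z$ we have $t\ne\infty$. The map $W:Z\to O_1$ is a submersion, since $W_p\neq0$ for $t\neq0$ and $dW=du$ at $t=0$. Its fibers $L_a$ are connected, because continuation along $\partial O_1$ interchanges the two roots. On a fiber, $\hat\omega$ is flat. It has trivial holonomy, since any loop can be moved off the branch point.

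For $t\ne0$, $(x,W)$ are local coordinates in which $\omega$ is holomorphic in $W$. So (3.3) gives

$$(d\hat\omega-\hat\omega\wedge\hat\omega)\wedge dW=0, \tag{3.8}$$

and by continuity this holds on all of $Z$.

Over a small disc in $O_1$, choose a smooth section $\iota$ of $W$ and an invertible solution of $\bar\partial F=(\iota^*\hat\omega)^{0,1}F$. Such a solution exists locally [17]. Extend $F$ from the section by parallel transport along the fibers. Then $\Theta=F^{-1}(dF-\hat\omega F)$ vanishes on the fibers, so $\Theta=\Theta_1dW+\Theta_2\,d\overline W$. Equation (3.8) says that $(d\Theta+\Theta\wedge\Theta)\wedge dW=0$, that is, $d\Theta_2\wedge d\overline W\wedge dW=0$. Hence $\Theta_2$ is constant on fibers. It vanishes on the section, and therefore

$$(dF-\hat\omega F)\wedge dW=0. \tag{3.9}$$

Two invertible solutions of (3.9) differ by a right factor that is a holomorphic function of $W$. These factors define a holomorphic vector bundle on $O_1$. Every such bundle on a non-compact Riemann surface is trivial [12, §30], so (3.9) has an invertible solution on all of $Z$. It is holomorphic in $p$, because neither $\hat\omega$ nor $dW$ contains $d\bar p$. Over $O_2$ we put $F(x,p)=\overline{F(x,\bar p)}$.

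Let $\epsilon=-1$. For $a\in O_1$ we use the complexified leaf

$$\{(t,v):\ v\in O_2,\ a+t^2(v-a)\in O_1\}.$$

Since $O_1$ is convex, scaling $t$ retracts this set onto $\{0\}\times O_2$, so it is connected and simply connected. The form (3.4) is holomorphic and flat on it. Solve $dF=\hat\omega F$ with $F=I$ at $(t,v)=(0,v(x_0))$. The solution is holomorphic in $(a,t,v)$, and real by uniqueness. The construction over $O_2$ is the same, with $u$ and $v$ interchanged.

It remains to normalize $F$. We have $\omega(x,\sigma p)=J-\omega(x,p)$, and the symmetry of $g$ gives $g\,\omega^\intercal g^{-1}=\omega$. Hence

$$M=F(x,\sigma p)^\intercal\, g^{-1}F(x,p)$$

is constant on the connected leaves used above. It is thus a holomorphic function of $W$, and replacing $p$ by $\sigma p$ shows that it is symmetric. On $O_1$ and $O_2$, solve $h'=-\frac12M^{-1}M'h$ with the initial values for which $Fh(W)=C$ at $(x_0,\pm\kappa)$. Then $h$ is real, and $h^\intercal Mh$ is the constant $C^\intercal g(x_0)^{-1}C=\eta^{-1}$. So $Fh(W)$ satisfies (3.7). $\square$

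Let $F_0$ be the corresponding matrix for $g_0$, with $I$ in place of $C$.

Let $\mathfrak r_1,\mathfrak r_2$ map $O_1,O_2$ conformally onto the unit disc, sending $u(x_0)$, respectively $v(x_0)$, to $0$. For $s<1$ we define the compact, conjugation-invariant sets

$$O^s=\{|\mathfrak r_1|\le s\}\cup\{|\mathfrak r_2|\le s\},\qquad B^s=\{p:W(x_0,p)\in O^s\}\cup\{0,\infty\}.$$

The set $B^s$ consists of two points and two disjoint closed discs around $\pm\kappa$, so its complement is connected. On the discs, $\xi=\mathfrak r_j(W(x_0,p))^{1/2}$ is a coordinate in which $\sigma$ is $\xi\mapsto-\xi$. We fix $s_0<s_1<s_2<1$ with $u(\mathcal D')\cup v(\mathcal D')\subset O^{s_0}$.

On $B^{s_2}$ we define

$$\chi(p)=F(x_0,p)F_0(x_0,p)^{-1}\ \text{ on the discs},\qquad \chi(\infty)=I,\qquad \chi(0)=g(x_0)\eta^{-1}.$$

This matrix is real, and (3.7) gives

$$\chi(p)\,\eta\,\chi(\sigma p)^\intercal=g(x_0),\qquad \chi(\pm\kappa)=C. \tag{3.10}$$

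For $a\notin O^{s_0}$, both roots are single-valued on $\mathcal D'$. This follows from (3.2), because $u$ and $v$ stay in discs that do not contain $a$. Let $E_x$ be the set of points $p$ of the Riemann sphere with $W(x,p)\notin O^{s_0}$. Following a root from $x$ to $x_0$ defines a biholomorphic map $\tau_x:E_x\to E_{x_0}$ that fixes $0$ and $\infty$.

Parallel transport from $x_0$ to $x$ along this root defines a matrix $\Psi(x,p)$, which by our assumptions does not depend on the path in $\mathcal D'$. It is smooth in $x$ and holomorphic in $p\in E_x$. Since $\omega(x,\infty)=0$ and $\omega(x,0)=J$,

$$\Psi(x,\infty)=I,\qquad \Psi(x,0)=g(x)g(x_0)^{-1}. \tag{3.11}$$

For $W(x,p)\in O\setminus O^{s_0}$ we have $\Psi(x,p)=F(x,p)F(x_0,\tau_xp)^{-1}$, and likewise for the seed. Therefore

$$F(x,p)F_0(x,p)^{-1}=\Psi(x,p)\,\chi(\tau_xp)\,\Psi_0(x,p)^{-1}. \tag{3.12}$$

### 3.4 A stability estimate

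We call a real rational matrix $S(p)$ *admissible of size $n$* if

- $S(\infty)=I$, and $S(p)\eta S(\sigma p)^\intercal$ is constant;
- $S$ has exactly $n$ poles $q_i^0$, all simple and with residues of rank one;
- the numbers $a_i=W(x_0,q_i^0)$ are finite, distinct and outside $O^{s_1}$.

Such a matrix determines soliton data on $\mathcal D'$. Let $V_i^0$ span the row space of the residue at $q_i^0$, and put

$$q_i(x)=\tau_x^{-1}q_i^0,\qquad V_i(x)=V_i^0\,\Psi_0(x,q_i(x))^{-1}.$$

We write $g_S$ for the resulting soliton transform. With $p_j=\sigma q_j$ we have $U_j(x)=\Psi_0(x,p_j(x))U_j(x_0)$. The matrix $S$ is holomorphic at $p_j(x_0)$, and the residue of $S(p)\eta S(\sigma p)^\intercal$ there vanishes. This gives

$$S(p_j(x_0))\,U_j(x_0)=0. \tag{3.13}$$

**Proposition 3.1.** *There are positive constants $\delta_0$ and $c_k$ with the following property. If $S$ is admissible, of any size, and $\delta=\sup_{B^{s_1}}|S-\chi|\le\delta_0$, then $g_S$ is regular on $K$ and $\|g_S-g\|_{C^k(K)}\le c_k\delta$ for all $k$.*

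*Proof.* By compactness it suffices to work near a point $x_1\in K$. Fix $s\in(s_0,s_1)$ and put $\Sigma=\{p:W(x_1,p)\in O^s\}$. This is a union of two smoothly bounded closed discs, which contain neither $0$ nor $\infty$. For $x$ near $x_1$, the set $W(x,\Sigma)$ stays in a compact part of the interior of $O^{s_1}$, while $\partial\Sigma$ and the exterior of $\Sigma$ lie in $E_x$. On $\partial\Sigma$ define

$$G(x,p)=\Psi(x,p)\,S(\tau_xp)\,\chi(\tau_xp)^{-1}\,\Psi(x,p)^{-1}.$$

By Cauchy's estimates, $G-I$ and each of its $x$-derivatives is $O(\delta)$ in the Hölder space $C^{1/2}(\partial\Sigma)$. The constants do not depend on $S$.

Let $\mathcal C$ be the Cauchy integral over $\partial\Sigma$. Its interior and exterior boundary values $\mathcal C_\pm$ are bounded operators on $C^{1/2}(\partial\Sigma)$, and $\mathcal C_+-\mathcal C_-=1$ [23]. For small $\delta$, a Neumann series solves $\nu=I+\mathcal C_-[\nu(G-I)]$. Then $N=I+\mathcal C[\nu(G-I)]$ is holomorphic off $\partial\Sigma$, has continuous boundary values with $N_+=N_-G$, and equals $I$ at infinity. Differentiating the equation for $\nu$ shows that $N(x,0)-I$ is $O(\delta)$, together with each of its $x$-derivatives.

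Now put

$$R(x,p)=\begin{cases}N\,F\,F_0^{-1}&\text{inside }\Sigma,\\ N\,\Psi\,S(\tau_xp)\,\Psi_0^{-1}&\text{outside }\Sigma.\end{cases}$$

By (3.12) the two expressions agree on $\partial\Sigma$. So $R$ is rational in $p$, with $R(x,\infty)=I$. Its only possible singularities are simple poles at the $q_i(x)$, with residues of the form $c_iV_i(x)$. By (3.13), $R(x,p_j(x))U_j(x)=0$. Lemma 2.1 now shows that $X(x)$ is invertible and that $R$ is the Darboux matrix of $g_S$. Finally, (3.11) gives

$$g_S(x)=R(x,0)\,g_0(x)=N(x,0)\,g(x)\,g(x_0)^{-1}S(0)\,\eta,$$

and $g(x_0)^{-1}S(0)\eta=I+O(\delta)$. $\square$

Riemann–Hilbert problems have been used for (1.1) since [8, 14]. The one above is posed relative to the *target* $g$. Its jump is therefore small even when $g$ is far from the seed and the number of poles is large.

### 3.5 Rational approximation under the reduction condition

Approximating the entries of $\chi$ separately would destroy the quadratic condition in (3.10). We first split $\chi$ into finitely many rank-one factors. They have the shape of Uhlenbeck's simple factors [25], with holomorphic functions in place of Möbius functions.

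Let $\mathcal A$ be the real Banach algebra of real continuous functions on $B^{s_2}$ that are holomorphic in its interior. Let $\mathcal A_-$ consist of those with $y\circ\sigma=-y$, and $\mathcal A_+$ of those with $y\circ\sigma=y$ and $y(\pm\kappa)=0$. By a *projector* we mean a constant real matrix

$$\pi_c=\frac{c\,c^\intercal\eta^{-1}}{c^\intercal\eta^{-1}c},\qquad c\in\mathbb R^m,\quad c^\intercal\eta^{-1}c\ne0.$$

**Lemma 3.3.** *There are projectors $\pi_1,\dots,\pi_L$ and functions $y_1,\dots,y_L\in\mathcal A_-$ such that $\chi=C\,e^{y_1\pi_1}\cdots e^{y_L\pi_L}$.*

*Proof.* By (3.10), $C^{-1}\chi$ belongs to the group

$$\mathcal G=\{T\in\operatorname{Mat}(m,m,\mathcal A):\ T\eta\,(T\circ\sigma)^\intercal=\eta,\ T(\pm\kappa)=I\}.$$

It can be joined to $I$ in $\mathcal G$. On the discs, use $T(\lambda\xi)$ with $0\le\lambda\le1$; this scaling commutes with $\sigma$ and with conjugation. At the isolated points, join $T(\infty)=C^{-1}$ to $I$ in $GL(m,\mathbb R)$ and put $T(0)=\eta\,T(\infty)^{-\intercal}\eta^{-1}$.

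The finite products of factors $e^{y\pi}$, $y\in\mathcal A_-$, form a subgroup of $\mathcal G$. It suffices to show that this subgroup contains a neighborhood of $I$, for then it is open and closed.

Let $\mathfrak s$ and $\mathfrak o$ be the spaces of real matrices $Y$ for which $Y\eta$ is symmetric, respectively antisymmetric. The logarithm identifies a neighborhood of $I$ in $\mathcal G$ with a neighborhood of $0$ in

$$\mathfrak g=(\mathfrak s\otimes\mathcal A_-)\oplus(\mathfrak o\otimes\mathcal A_+).$$

The projectors span $\mathfrak s$. Their commutators span $\mathfrak o$, since for generic $c,e$ the matrix $[\pi_c,\pi_e]$ is a non-zero multiple of $(ce^\intercal-ec^\intercal)\eta^{-1}$. Choose projectors such that the $\pi_j$ form a basis of $\mathfrak s$ and the $[\pi_l',\pi_l'']$ form a basis of $\mathfrak o$.

Take a real $a_0\notin O$, and let $\varphi\in\mathcal A_-$ be a small non-zero real multiple of $(p+\epsilon/p)/(W(x_0,p)-a_0)$. The only zeros of $\sinh\varphi$ on $B^{s_2}$ are simple zeros at $\pm\kappa$. Hence multiplication by $\sinh\varphi$ is a bijection from $\mathcal A_-$ to $\mathcal A_+$. Consider the smooth map

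$$(y_j,y_l')\longmapsto\log\Big(\prod_je^{y_j\pi_j}\prod_le^{\varphi\pi_l'}\,e^{y_l'\pi_l''}\,e^{-\varphi\pi_l'}\Big)$$

from a neighborhood of $0$ in $\mathcal A_-^{m^2}$ to $\mathfrak g$. It sends $0$ to $0$. Since $(\operatorname{ad}\pi)^3=\operatorname{ad}\pi$, its derivative at $0$ is

$$\sum_jy_j\pi_j+\sum_ly_l'\Big(\pi_l''+(\cosh\varphi-1)[\pi_l',[\pi_l',\pi_l'']]\Big)+\sum_ly_l'\sinh\varphi\,[\pi_l',\pi_l''].$$

The last sum is the $\mathfrak o$-component. Any prescribed value of it determines the $y_l'$ uniquely, and the $\mathfrak s$-component then determines the $y_j$. The derivative is therefore bijective, and the inverse function theorem completes the proof. $\square$

We call a function $\beta$ *elementary of order $r$* if

$$\beta=\frac{\mathfrak f}{\mathfrak f\circ\sigma},\qquad \mathfrak f(p)=\prod_{j=1}^r\frac{p-\alpha_j}{p-\gamma_j},$$

where the *nodes* $\alpha_j,\gamma_j$ lie outside $B^{s_1}$ and each of the two lists is invariant under conjugation. Then $\beta$ is real and $\beta\cdot(\beta\circ\sigma)=1$. Products of elementary functions are elementary.

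**Lemma 3.4.** *Let $y\in\mathcal A_-$.*

*(a) There are $\vartheta<1$ and, for all large $r$, elementary functions $\beta_r$ of order at most $2r$ with $\sup_{B^{s_1}}|\beta_r-e^y|=O(\vartheta^r)$. They can be chosen so that $W(x_0,\cdot)$ is non-real at every node.*

*(b) If $\epsilon=1$, then $e^y$ is a uniform limit on $B^{s_1}$ of elementary functions whose nodes are real and are mapped into $\mathcal I$ by $W(x_0,\cdot)$.*

*Proof.* (a) We use the Bernstein–Walsh theorem [27]: a function holomorphic near a compact set with connected complement is approximated on that set by polynomials of degree at most $r$, with error $O(\vartheta^r)$ for some $\vartheta<1$.

Extend $y$ by constants near $0$ and $\infty$, and fix a real $\gamma\notin B^{s_2}$. We obtain polynomials $h_r$ in $1/(p-\gamma)$ that approximate $e^{y/4}$ on $B^{s_1}$ at this rate. Taking real parts of the coefficients makes them real. For large $r$ they have no zeros on $B^{s_1}$. Then $\mathfrak f=h_r^2/h_r(\infty)^2$ gives an elementary function $\beta_r=e^y+O(\vartheta^r)$.

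All nodes have even multiplicity, so they can be grouped into conjugate pairs. Since $W(x_0,\cdot)$ is an open map, an arbitrarily small displacement of these pairs makes its values non-real.

(b) For $\epsilon=1$, $W(x_0,\cdot)$ maps $(0,\infty)$ bijectively onto $\mathbb R$, and $O$ does not meet $\mathbb R$. Let $\alpha>0$ with $a=W(x_0,\alpha)\in\mathcal I$. The elementary function $\beta_{\alpha',\alpha}$ with $\mathfrak f=(p-\alpha')/(p-\alpha)$ satisfies

$$\beta_{\alpha',\alpha}=1+(\alpha'-\alpha)\varphi_\alpha+O(|\alpha'-\alpha|^2),\qquad \varphi_\alpha=\frac{\rho(x_0)}{2\alpha}\,\frac{p+1/p}{W(x_0,p)-a},$$

uniformly on $B^{s_1}$. Hence $e^{c\varphi_\alpha}=\lim_{k\to\infty}(\beta_{\alpha+c/k,\alpha})^k$ for real $c$. It remains to show that $y$ lies in the closed real span of the $\varphi_\alpha$.

Fix one such pair $(\alpha_0,a_0)$. The quotient $y/\varphi_{\alpha_0}$ is $\sigma$-invariant and holomorphic near the discs of $B^{s_1}$, so it is a function of $W$. By Runge's theorem, it is a uniform limit on $O^{s_1}\cup\{\infty\}$ of real polynomials in $1/(W-a_0)$. Each power $(W-a_0)^{-k}$, $k\ge0$, is a multiple of the $k$th derivative of $(W-a_0)/(W-a)$ with respect to $a$ at $a_0$. It is thus a limit of real linear combinations of the functions $\varphi_\alpha/\varphi_{\alpha_0}$. $\square$

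**Proposition 3.2.** *There are $\vartheta<1$ and, for all large $n$, admissible matrices $S_n$ of size at most $n$, with all $a_i$ non-real, such that $\sup_{B^{s_1}}|S_n-\chi|=O(\vartheta^n)$. If $\epsilon=1$, then $\chi$ is also a uniform limit on $B^{s_1}$ of admissible matrices of even size with all $a_i\in\mathcal I$.*

*Proof.* In Lemma 3.3, write $e^{y_l\pi_l}=I+(e^{y_l}-1)\pi_l$, and approximate $e^{y_l}$ by a function $\beta_l$ from Lemma 3.4. Displace the nodes by an arbitrarily small amount, keeping their stated properties, so that $W(x_0,\cdot)$ takes distinct values at all nodes of all $\beta_l$. Put

$$T=\prod_{l=1}^L\big(I+(\beta_l-1)\pi_l\big),\qquad S=T(\infty)^{-1}T.$$

Since $\pi_l\eta$ is symmetric, each factor satisfies $T\eta(T\circ\sigma)^\intercal=\eta$, and so does the product.

The poles of a factor are at the points $\gamma_j$ and $\sigma\alpha_j$. They are simple, their residues have rank one, and the other factors are holomorphic and invertible there. So $S$ is admissible, and its size is twice the sum of the orders of the $\beta_l$.

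As $L$ is fixed and $\chi(\infty)=I$, we have $\sup|S-\chi|=O(\max_l\sup|\beta_l-e^{y_l}|)$ on $B^{s_1}$. In case (a) the size is at most $4Lr$, which gives the stated rate with a new $\vartheta$. $\square$

### 3.6 Proofs of the completeness theorems

*Proof of Theorem 3.1.* Propositions 3.1 and 3.2 show that (1) implies (3) and (4). Each of these implies (2).

Assume (2), and take a number $a$ and a loop as in Definition 3.1. Consider a Darboux transform that is regular on the loop. For $a'$ near $a$ the root still closes. By (R), for all but finitely many such $a'$, the holonomy of the transform is conjugate to that of the seed, hence equal to $I$. By continuity this also holds at $a$. Holonomy is continuous under $C^1$ convergence, so (1) follows. $\square$

*Proof of Corollary 3.1.* If $\mathcal D$ is simply connected, apply Lemma 3.1. Otherwise some Jordan curve in $\mathcal D$ encloses a point of $\mathbb H\setminus\mathcal D$. Let $h$ be the Newtonian potential of a uniform ring obtained by rotating this point about the axis. Then $e^hg_0$ is a solution on $\mathcal D$. By Gauss's law, $\oint\rho(h_\rho dz-h_zd\rho)\ne0$, so $e^hg_0$ violates (3.5). $\square$

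For the wave case we need one more fact, which is proved in Appendix A.

**Lemma 3.5.** *Let $g$ and $K$ be as in Theorem 3.2. For every $k$, $g$ is a $C^k$ limit of real analytic, symmetric, positive definite solutions on some characteristic rectangle containing $K$.*

*Proof of Theorem 3.2.* By Lemma 3.5 and a diagonal argument, we may assume that $g$ is analytic. Propositions 3.1 and 3.2 give soliton transforms that satisfy (3.6) and have non-real $a_i$. We show that they are regular everywhere, using the inertia argument for Lyapunov equations [29].

Since $u$ and $v$ are real, there are no branch points. So the $q_i$ and the nowhere vanishing rows $V_i$ extend to $\mathbb H$. The $q_i$ remain distinct and non-real. The data are invariant under conjugation and $\sigma q=1/q$. Up to permuting and rescaling its columns, $X$ is therefore the Hermitian matrix

$$\Gamma_{ij}=\frac{V_i\,g_0V_j^\dagger}{1-q_i\bar q_j},\qquad \Gamma-Q\Gamma Q^\dagger=Vg_0V^\dagger.$$

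With $\tilde Q=(I+Q)(I-Q)^{-1}$ and $\tilde V=(I-Q)^{-1}V$, this equation becomes

$$\tilde Q\Gamma+\Gamma\tilde Q^\dagger=2\tilde Vg_0\tilde V^\dagger.$$

If $\Gamma y=0$, positivity of $g_0$ gives $\tilde V^\dagger y=0$, and then $\Gamma\tilde Q^\dagger y=0$. A non-zero kernel of $\Gamma$ would thus contain an eigenvector $e_j$ of $\tilde Q^\dagger$, and then $V_j=0$. Hence $X$ is invertible on $\mathbb H$. By (2.2) the transform is invertible there. It is positive definite near $K$ for large $n$, and hence everywhere. $\square$

**Remark 3.1.** For $\epsilon=1$ the reduction is not essential. The equivalence of (1) and (2), and the rate (3.6) with diagonal $P,Q$, hold for arbitrary complex solutions $g$ and monodromy-free $g_0$.

To see this, construct $F$ over $O_1$ and $O_2$ separately and omit (3.7). The group of invertible matrices over $\mathcal A\otimes\mathbb C$ is connected, by the same contraction as in Lemma 3.3. The inverse function theorem then writes $\chi$ as a finite product of factors $e^{y\pi}$, with $\pi$ in a basis of rank-one idempotents. Approximate each $e^y$ by the Bernstein–Walsh theorem and separate the $W$-values of all zeros and poles. The resulting $S$ has $n$ simple poles with rank-one residues, and $n$ further points $p_j(x_0)$ at which it has a kernel vector $U_j(x_0)$. Transport these data with $\tau_x$ and $\Psi_0$ as before. This is all that the proof of Proposition 3.1 uses.

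## 4 Approximation of solutions of the vacuum Einstein equations

By a *vacuum metric* on $\mathcal D$ we mean a Ricci-flat Lorentzian metric in Weyl form,

$$ds^2=g_{\alpha\beta}\,dx^\alpha dx^\beta+f\,(\epsilon\,d\rho^2+dz^2),\qquad \det g=-\epsilon\rho^2,\qquad f>0,$$

where $g$ and $f$ depend only on $(\rho,z)\in\mathcal D$. The field equations consist of (1.1) and the compatible system

$$(\ln f)_\rho=-\frac1\rho+\frac\rho4\operatorname{tr}(J_\rho^2-\epsilon J_z^2),\qquad (\ln f)_z=\frac\rho2\operatorname{tr}(J_\rho J_z) \tag{4.1}$$

(see [7, 10]). Flat space corresponds to

$$g_0=\operatorname{diag}(-\epsilon,\rho^2,1,\dots,1). \tag{4.2}$$

Its linear system is solved by $\operatorname{diag}(1,\rho p,1,\dots,1)$, so the soliton transforms of (4.2) are explicit algebraic functions.

### 4.1 Soliton metrics are dense

**Theorem 4.1.** *Let $m\geq2$. Let $\mathcal D$ be simply connected if $\epsilon=1$, and a characteristic rectangle if $\epsilon=-1$. Let $(g,f)$ be a vacuum metric on $\mathcal D$ and $K\subset\mathcal D$ compact. Then $(g,f)$ is the $C^\infty(K)$ limit of vacuum metrics $(w_ng_n,f_n)$, where $g_n$ is a soliton transform of (4.2) of size at most $n$ and*

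$$w_n=(-\epsilon\rho^2/\det g_n)^{1/m}.$$

*(a) If $\epsilon=1$, the error can be made $O(\vartheta^n)$ in every $C^k(K)$, with one $\vartheta<1$. Alternatively, all $a_i$ can be taken in a prescribed real interval.*

*(b) If $\epsilon=-1$, the approximating metrics can be taken smooth on all of $\mathbb H\times\mathbb R^m$. If $g$ is analytic, the error can at the same time be made $O(\vartheta^n)$.*

*Proof.* Enlarge $K$ to a smoothly bounded closed topological disc in $\mathcal D$, and take $g_n$ from Theorem 3.1 or 3.2. The trace of (1.1) shows that $\ln|\det g_n|$ solves the linear equation $(\rho h_z)_z+\epsilon(\rho h_\rho)_\rho=0$, as does $\ln\rho$. So $w_n$ is a scalar solution, and $w_ng_n$ is a solution with determinant $-\epsilon\rho^2$. Moreover, $w_n\to1$ at the rate at which $g_n\to g$.

Integrate (4.1) for $w_ng_n$, with $f_n=f$ at one point of $K$. Then $f_n\to f$ at the same rate. In case (b) all of this is defined on $\mathbb H$. $\square$

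Closed formulas for $f_n$ are given in [10, Corollary 4.1 and Proposition 4.2].

**Example 4.1** (four dimensions). For $m=2$ and $\epsilon=1$, an even number of real poles on the flat seed gives the multi-Kerr-NUT family [7, 18], with either sign allowed for each square root. Every stationary vacuum metric on a simply connected $\mathcal D$ is therefore a limit of multi-Kerr-NUT metrics, and all their poles can be confined to an arbitrarily short piece of the axis. The given metric need not be asymptotically flat, and it need not extend to the axis.

**Example 4.2** (five dimensions). In [10, Section 4.4] a separate seed is designed for each black object, because flat seeds did not appear to be productive. For limits the choice does not matter. The proof of Theorem 4.1 applies to every Lorentzian seed on $\mathbb H$, in particular to five-dimensional Minkowski space,

$$g_0=\operatorname{diag}(-1,\mu,\rho^2/\mu),\qquad \mu=\sqrt{\rho^2+z^2}-z.$$

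On a simply connected domain, this one seed approximates all stationary vacuum metrics with $m=3$.

### 4.2 Sharpness

**Example 4.3** (a ring source). Let $\epsilon=1$, let $\mathcal D$ be multiply connected, and take $h$ as in the proof of Corollary 3.1. The static solution $\operatorname{diag}(-e^h,\rho^2e^{-h},1,\dots,1)$ makes the integral in (3.5) a non-zero traceless matrix. For a scalar multiple of a Darboux transform of (4.2), the integral is a multiple of $I$. So the factor $w_n$ does not remove the obstruction.

**Example 4.4** (Kasner metrics). Let $\epsilon=-1$, and let $K$ contain a segment $\rho=\rho_0$, $|z-a|\le\rho_0$. The leaf $L_a$ then contains the loop $p=e^{\mathrm i\theta}$, $z=a+\rho_0\cos\theta$. Along it,

$$\omega=-\tfrac12\rho_0\,p^{-2}(J_z-pJ_\rho)\,dp$$

is smooth. For $g=\operatorname{diag}(\rho^{k_1},\dots,\rho^{k_m})$ the holonomy is $\operatorname{diag}(e^{\pi\mathrm ik_\alpha})$, which is $I$ for (4.2). By (R) and continuity in $a$, a scalar multiple of a Darboux transform of (4.2) has scalar holonomy. Hence a Kasner metric with $k_1-k_2\notin2\mathbb Z$ is not a $C^1(K)$ limit of such solutions. The rectangle in Theorems 3.2 and 4.1 thus cannot be replaced by an arbitrary simply connected domain.

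Finally, the exponential order cannot be improved, even with non-diagonal $P$ and $Q$. Let $\epsilon=1$, let $p_1,p_2$ be the positive roots over two distinct real numbers, and put $b=p_1/p_2$. We consider the Zipoy–Voorhees solution

$$g=\operatorname{diag}(-b^{1/4},\rho^2b^{-1/4},1,\dots,1). \tag{4.3}$$

**Proposition 4.1.** *Let $K\subset\mathbb H$ be compact with non-empty interior. There is $\vartheta_1>0$ such that (4.3) satisfies*

$$\|wg'-g\|_{C^1(K)}\ge\vartheta_1^{\,n+1}$$

*for every Darboux transform $g'$ of (4.2) of size $n$ that is regular on $K$, and every scalar solution $w$ near $K$.*

The proof is in Appendix A.

## 5 Final remarks

For the elliptic non-autonomous chiral model, with a seed defined on the half-plane, monodromy is the only obstruction to approximation by the binary Darboux transformation of [10]. Non-diagonal matrices $P,Q$ do not enlarge the set of limits, and neither does a different choice of such a seed.

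All our statements concern compact subsets of $\rho>0$. Nothing is claimed about convergence on the axis, and for $\epsilon=1$ the approximating metrics may be singular outside $K$. The exponential rate was obtained with complex poles. We have no rate for real poles, and we have not determined the best value of $\vartheta$.

In the wave case, Example 4.4 exhibits an obstruction on domains larger than a characteristic rectangle. Whether holonomies of this kind are the only obstruction remains open. So does the description of the limits for elliptic seeds with non-trivial monodromy, and for the Hermitian reduction that governs the Einstein–Maxwell equations.

## Appendix A. Some proofs

**Proof of Lemma 3.5.** Let $k\ge2$, and let $\mathcal K=[u_1,u_2]\times[v_1,v_2]\subset\mathcal D$ contain $K$ in its interior. Equation (1.1) reads

$$g_{uv}=\mathcal F[g]:=\tfrac12\big(g_ug^{-1}g_v+g_vg^{-1}g_u\big)+\frac{g_v-g_u}{2(v-u)},$$

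or equivalently

$$g-\int_{u_1}^u\int_{v_1}^v\mathcal F[g]=h_1(u)+h_2(v). \tag{A.1}$$

The left-hand side is an analytic map from the positive definite elements of $C^k(\mathcal K,\mathrm{Sym})$ to $C^k(\mathcal K,\mathrm{Sym})$. Its derivative at a smooth $g$ is $1-\mathcal V$, where $\mathcal Vh$ is the double integral of a linear expression in $h,h_u,h_v$. We use the equivalent norm

$$\sum_{|\alpha|\le k}\lambda^{-|\alpha|/2}\sup e^{-\lambda(u+v)}|\partial^\alpha h|.$$

A derivative of $\mathcal Vh$ in only one of the variables leaves an integration, which gains a factor $1/\lambda$. A mixed derivative of order $j$ involves derivatives of $h$ of order at most $j-1$. So $\|\mathcal V\|=O(\lambda^{-1/2})$, and $1-\mathcal V$ is invertible.

By the inverse function theorem, replacing $h_1,h_2$ by $C^k$-close symmetric polynomial matrices gives a $C^k$-close solution $\tilde g$. The derivative is still invertible at $\tilde g$.

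To see that $\tilde g$ is analytic we use the parameter trick [5]. For $(a,b)$ near $(1,1)$, substitute

$$u'=u_1+a(u-u_1),\qquad v'=v_1+b(v-v_1).$$

The equation for $\tilde g(u',v')$ is of the form (A.1), with coefficients and polynomial data that depend analytically on $(a,b)$. The analytic implicit function theorem gives a solution in $C^k(\mathcal K)$ that is analytic in $(a,b)$. By uniqueness for the Goursat problem, it equals $\tilde g(u',v')$ whenever $(u',v')\in\mathcal K$. At an interior point $(u,v)$, the map $(a,b)\mapsto(u',v')$ is an affine chart. So $\tilde g$ is analytic there. $\square$

**Proof of Proposition 4.1.** Take a circle in the interior of $K$ and a point $x_0$ on it. Let $a$ range over a smaller concentric closed disc, and choose a root $p$ over $a$ at $x_0$ that depends holomorphically on $a$. Its values fill a closed Jordan domain $E$ off the real axis. Continuation around the circle takes $p$ to $\sigma p$.

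For any solution near $K$, let $H(p)$ be the corresponding transport matrix of (3.1), and put

$$r(p)=p^{-2}H_{11}(p)/H_{22}(p).$$

For (4.2) we have $H_0=\operatorname{diag}(1,-p^{-2},1,\dots,1)$. The scalar $b$ is the Darboux transform of $1$ with $R=(p_1-p)/(p_2-p)$. By (R), its transport factor is

$$\beta(p)=\frac{(1+p_1p)(p_2-p)}{(1+p_2p)(p_1-p)},$$

with $p_1,p_2$ evaluated at $x_0$. The function $r$ of (4.3) therefore satisfies $r^2=\beta$.

By (R), the transport matrix of $wg'$ is a scalar multiple of $R(x_0,\sigma p)H_0(p)R(x_0,p)^{-1}$. By (2.2), its function $r$ is a quotient $\mathfrak a/\mathfrak b$ of polynomials of degree at most $2n+4$. We normalize them by $\max(\sup_E|\mathfrak a|,\sup_E|\mathfrak b|)=1$.

Let $\delta=\|wg'-g\|_{C^1(K)}$, which we may assume to be small. The two transport matrices differ by $O(\delta)$ on $E$. Hence

$$\Phi=\mathfrak a-\sqrt\beta\,\mathfrak b$$

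is $O(\delta)$ on $E$, for one branch of the square root. Here and below the constants are independent of $n$, $w$ and $g'$.

The Riemann surface of $\sqrt\beta$ is connected, since $\beta$ has simple zeros. Fix a connected domain in it that contains both copies of $E$ and on which $p$ and $\sqrt\beta$ are bounded. Bernstein's growth estimate for polynomials [27] gives $|\Phi|\le c_1^{\,n+1}$ on this domain. On the two copies of $E$, $\Phi$ takes the values $\mathfrak a\mp\sqrt\beta\,\mathfrak b$. By the normalization, its supremum over their union is at least some $c_2>0$.

The two-constants theorem now yields $\lambda\in(0,1)$, independent of $n$, such that

$$c_2\le(c_3\delta)^\lambda\,c_1^{(n+1)(1-\lambda)}.$$

This gives the asserted lower bound. $\square$

## References

[1] Alekseev G.A., Gravitational solitons and monodromy transform approach to solution of integrable reductions of Einstein equations, gr-qc/0001012.

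[2] Alekseev G.A., Monodromy-data parameterization of spaces of local solutions of integrable reductions of Einstein's field equations, gr-qc/0503043.

[3] Alekseev G.A., Solution generating methods as "coordinate" transformations in the solution spaces, arXiv:2012.13462.

[4] Andersson L., Dahl M., Nilsson G., On the Geroch conjecture for toric gravitational instantons, arXiv:2610.41875.

[5] Angenent S.B., Nonlinear analytic semiflows, *Proc. Roy. Soc. Edinburgh Sect. A* **115** (1990), 91–107.

[6] Ball J.A., Gohberg I., Rodman L., Interpolation of rational matrix functions, Birkhäuser, Basel, 1990.

[7] Belinski V.A., Verdaguer E., Gravitational solitons, Cambridge University Press, Cambridge, 2001.

[8] Belinski V.A., Zakharov V.E., Integration of the Einstein equations by means of the inverse scattering problem technique and construction of exact soliton solutions, *Sov. Phys. JETP* **48** (1978), 985–994.

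[9] Chvartatskyi O., Müller-Hoissen F., Stoilov N., "Riemann equations" in bidifferential calculus, arXiv:1409.1154.

[10] Dimakis A., Müller-Hoissen F., Binary Darboux transformations in bidifferential calculus and integrable reductions of vacuum Einstein equations, *SIGMA* **9** (2013), 009.

[11] Dimakis A., Müller-Hoissen F., Differential calculi on associative algebras and integrable systems, arXiv:1801.00589.

[12] Forster O., Lectures on Riemann surfaces, Springer, New York, 1981.

[13] Geroch R., A method for generating new solutions of Einstein's equation. II, *J. Math. Phys.* **13** (1972), 394–404.

[14] Hauser I., Ernst F.J., A homogeneous Hilbert problem for the Kinnersley–Chitre transformations, *J. Math. Phys.* **21** (1980), 1126–1140.

[15] Hauser I., Ernst F.J., Proof of a Geroch conjecture, *J. Math. Phys.* **22** (1981), 1051–1063.

[16] Hauser I., Ernst F.J., Proof of a generalized Geroch conjecture for the hyperbolic Ernst equation, *Gen. Relativity Gravitation* **33** (2001), 195–293, gr-qc/0002049.

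[17] Koszul J.-L., Malgrange B., Sur certaines structures fibrées complexes, *Arch. Math.* **9** (1958), 102–109.

[18] Kramer D., Neugebauer G., The superposition of two Kerr solutions, *Phys. Lett. A* **75** (1980), 259–261.

[19] Lucietti J., Tomlinson F., Moduli space of stationary vacuum black holes from integrability, *Adv. Theor. Math. Phys.* **26** (2022), arXiv:2008.12761.

[20] Manko V.S., Ruiz E., Extended multi-soliton solutions of the Einstein field equations, *Classical Quantum Gravity* **15** (1998), 2007–2016.

[21] Marchenko V.A., The Cauchy problem for the KdV equation with non-decreasing initial data, in What is Integrability?, Springer, Berlin, 1991, 273–318.

[22] Müller-Hoissen F., Frölicher–Nijenhuis geometry and integrable matrix PDE systems, arXiv:2409.01328.

[23] Muskhelishvili N.I., Singular integral equations, Dover, New York, 1992.

[24] Sakhnovich A.L., Einstein, σ-model and Ernst-type equations and non-isospectral GBDT version of Darboux transformation, arXiv:2003.13024.

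[25] Uhlenbeck K., Harmonic maps into Lie groups (classical solutions of the chiral model), *J. Differential Geom.* **30** (1989), 1–50.

[26] Varzugin G.G., Equilibrium configuration of black holes and the inverse scattering method, *Theoret. and Math. Phys.* **111** (1997), 667–675.

[27] Walsh J.L., Interpolation and approximation by rational functions in the complex domain, 5th ed., Amer. Math. Soc., Providence, RI, 1969.

[28] Ward R.S., Stationary axisymmetric space-times: a new approach, *Gen. Relativity Gravitation* **15** (1983), 105–109.

[29] Wimmer H.K., Inertia theorems for matrices, controllability, and linear vibrations, *Linear Algebra Appl.* **8** (1974), 337–343.

[30] Woodhouse N.M.J., Mason L.J., The Geroch group and non-Hausdorff twistor spaces, *Nonlinearity* **1** (1988), 73–114.
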